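\documentclass[a4paper,11pt]{amsart}

\usepackage{amsfonts,amssymb}

\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rist}{rist}
\DeclareMathOperator{\pr}{pr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sph}{\widehat{\mathbb{C}}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\oG}{\overline G}

\begin{document}

\title[Congruence quotients and rationality of the Hausdorff dimension]%
{Bounded automata and contracting groups: order of congruence quotients
and rationality of the Hausdorff dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

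\begin{abstract}
Let $G$ be a group of $p$-adic automorphisms which is generated by a bounded
automaton, or which is finitely generated, contracting and self-replicating.
We prove that the closure of $G$ has rational Hausdorff dimension.
If this dimension is not zero, then for large $n$ the congruence quotients
$G_n=G/\Stab_G(n)$ satisfy $\log_p|G_n|=\alpha p^n+\beta n+\gamma(n)$, with
$\alpha$ and $\beta$ rational and $\gamma$ periodic.
On trees of arbitrary degree, we obtain the corresponding results for bounded
automata, for self-replicating groups of polynomial activity, and for the
iterated monodromy groups of post-critically finite rational functions.
The proof combines a branch structure theorem with a periodicity theorem for
an iteration on $p$-adic lattices.
\end{abstract}

\maketitle

\section{Introduction}

The basic numerical invariant of a group $G$ acting on a rooted tree is the
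sequence of the orders of its congruence quotients $G_n$, the finite groups
that $G$ induces on the successive levels.
Its growth gives the Hausdorff dimension of the closure of $G$.
Fern\'andez-Alcober and Zugadi-Reizabal \cite{FZ} calculated this sequence
for all GGS-groups over the $p$-adic tree, and several other families have
been treated since, each by a calculation of its own.
In this paper we show that the form of their answer is a general law, valid
for the main classes of self-similar groups to which these examples belong.

\vspace{10pt}

We need some terminology.
Let $X$ be an alphabet with $m\ge 2$ letters, let $\T$ be the tree of finite
words over $X$, and let $X^\omega$ be its boundary.
The \emph{section} $g|_v$ of $g\in\Aut\T$ at a vertex $v$ is defined by
$(vw)^g=v^gw^{g|_v}$.
For $H\le\Aut\T$, we write $\Stab_H(v)$ for the stabilizer of $v$ and
$\Stab_H(n)$ for the pointwise stabilizer of $X^n$, and we put
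\[
H_n=H/\Stab_H(n)
\qquad\text{and}\qquad
H|_v=\{h|_v : h\in\Stab_H(v)\}.
\]
A group $G$ is \emph{self-similar} if it contains all sections of its elements.
A self-similar group is \emph{self-replicating} if it is transitive on $X$ and
$G|_y=G$ for all $y\in X$.
It is \emph{contracting} if there is a finite set which, for each $g\in G$,
contains $g|_v$ for all long enough words $v$.
An \emph{automaton} is a finite subset $S$ of $\Aut\T$ that is closed under
sections.
Its \emph{activity} is the number of pairs $(s,v)\in S\times X^n$ with
$s|_v\ne1$, as a function of $n$, and $S$ is \emph{bounded} if this function is
bounded \cite{Sid}.
The first Grigorchuk group, the GGS-groups, the Basilica group and the
Brunner--Sidki--Vieira group are all generated by bounded automata.

Let $v*g$ be the automorphism which fixes $v$, has section $g$ there, and fixes
all words not beginning with $v$.
The elements of $H$ of this form make up the subgroup $\rist_H(v)$.
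A level-transitive group $H$ is \emph{weakly branch} if $\rist_H(v)\ne1$ for
all $v$.
A subgroup $K$ is \emph{branching} if $y*K\le K$ for all $y\in X$.
A level-transitive self-similar group is \emph{weakly regular branch} if it has
a non-trivial branching subgroup, and \emph{regular branch} if it has one of
finite index.

For $1\ne A\le\Sym(X)$, let $\Gamma_A$ be the group of automorphisms all of
whose sections act on $X$ by elements of $A$.
If $m=p$ is a prime and $A$ is generated by a $p$-cycle, this is the group
$\Gamma$ of \emph{$p$-adic automorphisms}.
By \cite{Abc,BS}, the closure of $G\le\Gamma_A$ has Hausdorff dimension
\begin{equation}
\label{dim}
\dim_{\Gamma_A}\oG=\frac{m-1}{\log|A|}\,\liminf_{n\to\infty}\frac{\log|G_n|}{m^n}.
\end{equation}
We say that $G$ has \emph{positive dimension} if this lower limit is positive.

\vspace{10pt}

For regular branch groups the problem is well understood: we have
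$\log|G_n|=\alpha m^n+\gamma$ for large $n$, by work of Bartholdi \cite{Bar}
and \v{S}uni\'c \cite{Sun}, and there are algorithms for the constants
\cite{BN,Far2}.
In other groups new terms appear.
The formula of \cite{FZ} has a term linear in $n$ exactly when the defining
vector of the GGS-group is constant, and for the Basilica group \cite{Bar} one
finds
\[
\log_2|G_n|=\frac23\,2^n+\frac n2-\frac34+\frac{(-1)^n}{12}.
\]
Further calculations cover generalizations of the Basilica group \cite{DFNT,PR},
the iterated monodromy groups of quadratic and of unicritical polynomials
\cite{Pin,AH}, and the generalized Brunner--Sidki--Vieira groups \cite{FG}.
Motivated by such examples, Fari\~na-Asategui and Garciarena
\cite[Question 1]{FG} asked, in an equivalent form, whether the series
$\sum_n\log|G_n|\,t^n$ is rational for every topologically finitely generated
closed self-similar group.
Neither hypothesis suffices by itself.
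Every number in $[0,1]$ is the dimension of a topologically finitely generated
subgroup of $\Gamma$ \cite{AV}, and also of a closed self-similar one
\cite{Far1}.
There are even spinal groups of transcendental dimension \cite{Sie}.

Our first result answers this question positively for the groups of positive
dimension in four classes.
No branch structure is assumed.
We write $v_p$ for the $p$-adic valuation.

\begin{thmA}
Let $G\le\Aut\T$ be a group of one of the following kinds:
\begin{enumerate}
\item[(i)] $G$ is generated by a bounded automaton.
\item[(ii)] $G$ is finitely generated, contracting, self-replicating, and
primitive on $X$. (The last condition is automatic if $m$ is a prime.)
\item[(iii)] $G$ is self-replicating and generated by an automaton of
polynomial activity.
\item[(iv)] $G$ is the iterated monodromy group of a post-critically finite
complex rational function of degree $m$.
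\end{enumerate}
If $G$ has positive dimension, then for every prime $p$ there exist
$\alpha_p,\beta_p\in\Q$ and a periodic function $\gamma_p:\Z\to\Q$ such that,
for all large $n$,
\begin{equation}
\label{law}
v_p(|G_n|)=\alpha_p m^n+\beta_p n+\gamma_p(n).
\end{equation}
\end{thmA}

The consequence for the Hausdorff dimension needs no assumption of positivity.

\begin{thmB}
Let $G\le\Gamma_A$ be a group of one of the kinds \emph{(i)--(iv)}.
Then $\dim_{\Gamma_A}\oG$ is a rational linear combination of the numbers
$\log p/\log|A|$, where $p$ runs over the prime divisors of $|A|$.
In particular, if $G\le\Gamma$ is generated by a bounded automaton, or is
finitely generated, contracting and self-replicating, then $\dim_\Gamma\oG$ is
rational.
\end{thmB}

The logarithms are unavoidable when $A$ is not a $p$-group \cite{FG}.
Also, formula (\ref{law}) can fail in dimension zero.
Indeed, let $H$ be a GGS-group over the $p$-adic tree, $p$ odd, and let
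$G=H\times H$ act on words, one factor on the letters in odd positions and the
other on those in even positions.
Then $G$ is of kind (ii), and $\log|G_n|$ grows like $p^{n/2}$.
We do not know whether self-replication can be omitted in (ii) or (iii), and
we do not give an algorithm for the constants in (\ref{law}).

\vspace{10pt}

The proof of Theorem A has two independent halves.
In Section \ref{sec:count} we establish (\ref{law}) whenever $G$ has a normal
branching subgroup $K$ with $G/K$ virtually nilpotent.
This is the situation met in \cite{FZ} for a constant defining vector, and we
split the order of $G_n$ in much the same way as there.
The role that $p$-groups of maximal class play in that paper is taken here by
a periodicity theorem for $p$-adic lattices, an analogue of Kohlberg's theorem
\cite{Koh} on piecewise linear non-expansive maps.
In the remaining sections we construct the subgroup $K$.
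For contracting groups the outcome is as follows.

\begin{thmC}
Let $G$ be a finitely generated, contracting, self-replicating group which is
primitive on $X$.
Then the following are equivalent:
\begin{enumerate}
\item[(a)] $G$ has positive dimension.
\item[(b)] $\oG$ is weakly branch.
\item[(c)] $G$ is weakly regular branch.
\end{enumerate}
If they hold, then every proper quotient of $G$ is virtually nilpotent.
If in addition $G$ is periodic, then $G$ is regular branch and just infinite.
\end{thmC}

It is easy and well known that (c) implies (a) and (b).
The implication from (a) to (b) appears in \cite[Theorem C]{Far3} for all
level-transitive closed self-similar groups; we do not use it.
What is new in Theorem C is the passage to (c), a property of the discrete
group, and the description of the quotients.

\vspace{10pt}

\textit{Notation.}
We fix a letter $x\in X$.
The prefix of length $n$ of $\xi\in X^\omega$ is $\xi_n$.
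Both the length of a word and the word length in a group are denoted by
$|\cdot|$.
Finite groups count as virtually cyclic.

\section{General properties of self-similar groups}

For any $H\le\Aut\T$ we have $(H|_v)|_w=H|_{vw}$, and $\overline H|_v$ is the
closure of $H|_v$.
If $J\le H$, then the index of $J|_v$ in $H|_v$ is at most $|H:J|$.

Let $W$ be a self-replicating group; note that its closure is then
self-replicating too.
By induction on the length, for any words $u,v$ with $|u|=|v|$ and any $a\in W$,
\begin{equation}
\label{lift}
\text{there is $g\in W$ with $u^g=v$ and $g|_u=a$.}
\end{equation}
Hence, if $N\trianglelefteq W$, then $N|_v$ is normal in $W$ and depends only
on $|v|$.
If $N\ne1$, then some $N|_v$ acts non-trivially on $X$, as we see from the
first level that $N$ moves.

We call $N\trianglelefteq W$ \emph{invariant} if $N|_x=N$.
In this case the orbits of $N$ on $X$ have a common size $e$, its orbits on
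$X^n$ have size $e^n$, and $e=1$ only if $N=1$.

\begin{dfn}
A self-replicating group $G$ is \emph{irreducible} if every non-trivial closed
invariant subgroup of $\oG$ is transitive on $X$.
\end{dfn}

Thus a self-replicating group which is primitive on $X$ is irreducible.

For a self-replicating group $G$, let $F(v)$ be the pointwise stabilizer of
$vX^\omega$ in $G$.
This is the kernel of the section map $\Stab_G(v)\to G$.
We put
\[
G^+=\langle F(v) : v\in\T\rangle .
\]
We have $F(v)^g=F(v^g)$ for $g\in G$, as well as $F(v)\le F(vw)$ and
$F(vw)|_v=F(w)$.
Consequently $G^+$ is normal in $G$, and
\begin{equation}
\label{plus}
G^+\le G^+|_v\quad\text{for every $v$.}
\end{equation}

\begin{lem}
\label{transitive}
Let $G$ be finitely generated and self-replicating, with $|G:G^+|$ finite.
Then the following holds for all large $n$.
If $M$ is a subgroup of $G$, or a closed subgroup of $\oG$, which is normalized
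by $G^+$ and transitive on $X^n$, then $G^+\le M|_w$ for all $w\in X^n$.
\end{lem}

\begin{proof}
Since $G^+$ is finitely generated, for large $n$ it is generated by the $F(u)$
with $u\in X^n$.
If $M\le G$, these subgroups are conjugate to $F(w)$ under $M$, and so they lie
in the group $MF(w)$.
Therefore $M|_w=(MF(w))|_w\ge G^+|_w\ge G^+$.
If $M$ is closed, we argue in the same way with the closures of the $F(u)$.
\end{proof}

Now let $G$ be any self-similar group, and $W=\oG$.
For an open normal subgroup $N$ of $W$, put
\begin{align*}
D_j(N)&=\{g\in\Stab_W(j) : g|_v\in N\text{ for all }v\in X^j\},\\
h_j(N)&=m^{-j}\log|\Stab_W(j):D_j(N)|.
\end{align*}
The sections at the first level embed $\Stab_W(j+1)/D_{j+1}(N)$ in the $m$th
direct power of $\Stab_W(j)/D_j(N)$.
So $h_j(N)$ is non-increasing in $j$, and has a limit $h(N)$.
(For $N=\Stab_W(1)$, compare \cite{Far1}.)
Since $D_j(\Stab_W(i))=\Stab_W(j+i)$, it follows that
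\begin{equation}
\label{positive}
\text{$G$ has positive dimension if and only if $h(\Stab_W(1))>0$.}
\end{equation}

Finally, the exponent of $G_n$ divides $(m!)^n$.
Thus $\log|G_n|=O(n)$ if $G$ is virtually polycyclic, and a finitely generated
group of positive dimension is never virtually nilpotent.

\section{Groups which are virtually nilpotent modulo a branching subgroup}
\label{sec:count}

The goal of this section is Theorem \ref{count}.
We begin with the linear algebra behind it.
Let $V$ be a finite-dimensional vector space over $\Q_p$, let $U$ be a subspace
of $V^m$, and let $\pi:U\to V$ be linear and surjective.
For a lattice $L$ of $V$, that is, a compact open $\Z_p$-submodule, we define
the lattice
\[
\Phi(L)=\pi(U\cap L^m).
\]

In order to iterate $\Phi$, we extend it to norms.
All norms and seminorms are ultrametric.
Every norm $\nu$ has an \emph{orthogonal basis}, i.e.\ a basis $(e_i)$ with
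$\nu(\sum c_ie_i)=\max|c_i|_p\,\nu(e_i)$; see \cite[Chapter II]{Wei}.
We extend a seminorm $\nu$ from $V$ to $V^m$ by taking the maximum over the
components, and put
\[
\Phi(\nu)(v)=\inf\{\nu(u) : u\in U,\ \pi(u)=v\}.
\]
The infimum is attained, being the distance from $0$ to an affine subspace of
the normed space $V^m/(\ker\nu)^m$.
Hence $\Phi$ takes a norm with unit ball $L$ to a norm with unit ball $\Phi(L)$.
Also, $\Phi$ preserves inequalities and commutes with multiplication by positive
constants.

\begin{lem}
\label{rate}
Suppose that $r=\dim V\ge1$, and put $Z=\frac1{r!}\Z$.
Let $I$ be the set of real numbers $\lambda$ such that
$\Phi(\nu)\le p^\lambda\nu$ for some norm $\nu$.
Then $I$ has a least element $\lambda$.
It belongs to $Z$, and is realized by a norm with values in $p^Z\cup\{0\}$.
Furthermore, if $\Phi^n(\nu)\le p^{n\mu}\nu$ for some norm $\nu$ and some
$n\ge1$, then $\mu\ge\lambda$.
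\end{lem}

\begin{proof}
All norms on $V$ are equivalent.
So $I\ne\varnothing$, and for a fixed norm $\nu_0$ we have
$\Phi(\nu_0)\ge p^{-c}\nu_0$ for some $c$.
By iterating, we see that $-c$ is a lower bound for $I$.

Let $\Phi(\nu)\le p^\lambda\nu$.
Take an orthogonal basis $(e_i)$ for $\nu$, with $\nu(e_i)=p^{a_i}$, and
$u_i\in U$ with $\pi(u_i)=e_i$ and $\nu(u_i)\le p^{\lambda+a_i}$.
Let $p^{c_{ij}}$ be the largest absolute value of the coefficient of $e_j$ in a
component of $u_i$.
Then $c_{ij}\in\Z\cup\{-\infty\}$ and $c_{ij}+a_j\le\lambda+a_i$.
Regard $c_{ij}$ as the weight of an edge from $i$ to $j$.
Every simple cycle has mean weight at most $\lambda$, and this mean lies in
$Z\cup\{-\infty\}$.
Hence, if $\lambda'$ is the largest element of $Z$ not exceeding $\lambda$, no
closed walk has positive total weight for the weights $c_{ij}-\lambda'$.
Let $a_i'\in Z$ be the largest total weight, for these new weights, of a walk
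starting at $i$ (the empty walk is allowed).
Then $c_{ij}+a_j'\le\lambda'+a_i'$.
So the norm $\nu'$ with orthogonal basis $(e_i)$ and $\nu'(e_i)=p^{a_i'}$
satisfies $\Phi(\nu')\le p^{\lambda'}\nu'$ on this basis, and therefore
everywhere.
Since $Z$ is discrete, all assertions but the last follow.

Finally, let $\Psi=p^{-\mu}\Phi$ and suppose that $\Psi^n(\nu)\le\nu$.
Let $\nu'$ be the largest norm below all of
$\nu,\Psi(\nu),\ldots,\Psi^{n-1}(\nu)$.
Then $\Psi(\nu')$ is also below all of them.
Thus $\Psi(\nu')\le\nu'$ and $\mu\in I$.
\end{proof}

\begin{lem}
\label{ray}
There exist a basis $(e_i)$ of $V$ and rational numbers $\lambda_i$ such that,
for every norm $\nu$, the norm $\Phi^n(\nu)$ lies between two positive multiples,
independent of $n$, of the norm
$\sum c_ie_i\mapsto\max|c_i|_p\,p^{\lambda_in}$.
\end{lem}

\begin{proof}
It suffices to treat one norm $\nu$.
We use induction on $\dim V$, the case $V=0$ being trivial.
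Take $\lambda$ and a norm $\nu$ realizing it as in Lemma \ref{rate}.
The norms $\nu_n=p^{-\lambda n}\Phi^n(\nu)$ take values in $p^Z\cup\{0\}$ and
decrease to a seminorm $\nu_\infty$.
Since infima commute, $\Phi(\nu_\infty)=p^\lambda\nu_\infty$.
If $\nu_\infty$ were zero, then by looking at an orthogonal basis for $\nu$ we
would get $\nu_n\le p^{-1}\nu$ for some $n$, against the last part of
Lemma \ref{rate}.
Thus $S=\ker\nu_\infty$ is a proper subspace of $V$.

Put $U_S=U\cap S^m$.
From $\Phi(\nu_\infty)=p^\lambda\nu_\infty$ we get $\pi(U_S)=S$.
So $\pi:U_S\to S$ defines an operator $\Phi_S$ on the norms of $S$.
Write $V=S\oplus S'$.
Since $U=U_S+\pi^{-1}(S')$, we can write $U=U_S\oplus U'$ with
$\pi(U')\subseteq S'$.

Now $\nu_\infty$ is a norm on $S'$.
As the non-zero values are discrete, for large $n$ the norm $\nu_n$ agrees with
$\nu_\infty$ on a $\nu_\infty$-orthogonal basis of $S'$, and hence on all of $S'$.
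For such $n$, and for $s\in S$ and $s'\in S'$, we have
$\nu_n(s+s')\ge\nu_\infty(s+s')=\nu_n(s')$.
By the ultrametric inequality,
\begin{equation}
\label{orthogonal}
\nu_n(s+s')=\max\{\nu_n(s),\nu_\infty(s')\}.
\end{equation}
The same argument shows that $\nu_n(u+u')\ge\nu_n(u)$ for all $u\in U_S$ and
$u'\in U'$, if $n$ is large.
Moreover, if $\pi(u+u')\in S$ then $\pi(u')=0$.
So the infimum defining $\Phi(\nu_n)$ at a vector of $S$ may be taken over $U_S$.
In other words, for all large $n$ the restriction of $\Phi^{n+1}(\nu)$ to $S$ is
the image under $\Phi_S$ of the restriction of $\Phi^n(\nu)$.

By (\ref{orthogonal}), we get the required basis by joining the basis of $S$
given by induction to a $\nu_\infty$-orthogonal basis of $S'$, with exponent
$\lambda$ for the latter.
\end{proof}

\begin{thm}
\label{lattices}
Let $L_{n+1}=\Phi(L_n)$ be a sequence of lattices of $V$.
Then there exist $q\ge1$ and a diagonalizable $D\in\mathrm{GL}(V)$, whose
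eigenvalues are integer powers of $p$, such that:
\begin{enumerate}
\item[(i)] $L_{n+q}=DL_n$ for all large $n$.
\item[(ii)] If the sequence is decreasing, then for every subspace $Y$ of $V^m$
the index $|Y\cap L_n^m:Y\cap L_{n+q}^m|$ is constant for large $n$.
\end{enumerate}
\end{thm}

\begin{proof}
We first make a remark on maps $D$ of this form, acting componentwise on a power
of $V$.
Let $Y$ be a subspace of that power, and let $\omega$ be the exterior product of
a basis of $Y$.
By writing $\omega$ as a sum of eigenvectors, we find $j\in\Z$ such that
\begin{equation}
\label{plucker}
\text{$p^{jk}D^{-k}\omega$ has a non-zero limit as $k\to\infty$.}
\end{equation}
In particular, $D^{-k}Y$ converges in the Grassmannian.

(i)
With the notation of Lemma \ref{ray}, choose $q_0\ge1$ with
$q_0\lambda_i\in\Z$ for all $i$, and put $D_0e_i=p^{q_0\lambda_i}e_i$.
Writing $k=\lfloor n/q_0\rfloor$, let
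\[
M_n=D_0^{-k}L_n\qquad\text{and}\qquad M_n'=D_0^{-k}L_{n+1}.
\]
By Lemma \ref{ray}, all these lattices lie between two fixed lattices
$\Lambda_0\subseteq\Lambda$, so there are only finitely many of them.
Let $E\subseteq V^m\times V$ be the graph of $\pi$, let $E_k=D_0^{-k}E$, and let
$\pr$ be the projection on the last factor.
Then
\[
M_n'=\pr\big(E_k\cap(M_n^m\times\Lambda)\big)+\Lambda_0.
\]
The subspaces $E_k$ converge to some $E_\infty$, so that $E_k=g_kE_\infty$ for
linear maps $g_k$ tending to $1$.
For large $k$, the map $g_k$ preserves $\Lambda^{m+1}$ and $\Lambda_0^{m+1}$, and
acts trivially on their quotient.
Then $E_k$ may be replaced with $E_\infty$ in the last formula.
It follows that, for large $n$, the lattice $M_{n+1}$ depends only on $M_n$ and
on the residue of $n$ modulo $q_0$.
Hence $(M_n)$ is eventually periodic, with a period $q$ divisible by $q_0$, and
we take $D=D_0^{q/q_0}$.

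(ii)
Let $s=\dim Y$, and let $\|\cdot\|_n$ be the norm on $\bigwedge^s(V^m)$ with
values in $p^{\Z}\cup\{0\}$ and unit ball $\bigwedge^s(L_n^m)$.
Since $Y\cap L_n^m$ is a direct summand of $L_n^m$, the index in question is
$\|\omega\|_{n+q}/\|\omega\|_n$.
For a fixed large $n$, we have
$\|\omega\|_{n+kq}=p^{jk}\|p^{jk}D^{-k}\omega\|_n$ by (i), and the last factor
is eventually constant in $k$ by (\ref{plucker}).
So the index is eventually $p^j$ in each residue class modulo $q$.
\end{proof}

To apply this to groups, we use the Mal'cev correspondence.
A finitely generated torsion-free nilpotent pro-$p$ group $P$ is a compact open
subgroup of a nilpotent Lie algebra $V$ over $\Q_p$, with the product $\circ$
given by the Campbell--Hausdorff formula, which is a finite sum.
A closed subgroup of $P$ is open in a Lie subalgebra, and continuous
homomorphisms between such groups are restrictions of linear maps.
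Additive Haar measure is also a Haar measure for $\circ$.
So if two nested subgroups are lattices, their index as groups equals their index
as lattices.

\begin{lem}
\label{normal lattice}
With this notation, every open normal subgroup $L$ of $P$ which lies in a small
enough neighbourhood of the identity is a lattice of $V$.
\end{lem}

\begin{proof}
Let $M$ be the $\Z_p$-span of $L$.
For $y\in P$, the lattice $M$ is invariant under $\exp(\mathrm{ad}\,y)$, and
$\mathrm{ad}\,y$ is a fixed rational polynomial in this map.
Thus $p^a[y,M]\subseteq M$, with $a$ independent of $y$ and $L$.
Given $b$, it follows that $[M,M]\subseteq p^bM$ if $L$ is small enough.
For a suitable $b$, this gives
\[
y\circ z\equiv y+z\pmod{p^{j+1}M}
\qquad(y\in M,\ z\in p^jM,\ j\ge0).
\]
Hence the image of $L$ in $M/pM$ is a subgroup, and so it is the whole of $M/pM$.
Let $z\in M$, and suppose that $y\in L$ and $z-y\in p^jM$.
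Choose $y'\in L$ with $z-y\equiv p^jy'\pmod{p^{j+1}M}$.
Then $y\circ(p^jy')$ lies in $L$ and is congruent to $z$ modulo $p^{j+1}M$.
Since $L$ is closed, we conclude that $z\in L$.
\end{proof}

\begin{thm}
\label{count}
Let $G$ be a finitely generated self-similar group with a normal branching
subgroup $K$ such that $G/K$ is virtually nilpotent.
Then a formula of the form \emph{(\ref{law})} holds for every prime $p$.
\end{thm}

\begin{proof}
Put $W=\oG$ and $Q=W/\overline K$, and let $N_n$ be the image of $\Stab_W(n)$ in
$Q$.
The $N_n$ form a base of neighbourhoods of the identity.
Let $Q^*\le Q^m$ be the image of $\Stab_W(1)$ under the sections at the first
level.
The kernel of $\Stab_W(1)\to Q^*$ is $\prod_{y\in X}y*\overline K$, which is
contained in $\overline K$.
So we have a natural homomorphism $\pi:Q^*\to Q$.
If all first level sections of $g\in\Stab_W(1)$ lie in $\Stab_W(n)\overline K$,
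we can multiply $g$ by an element of that kernel so as to get an element of
$\Stab_W(n+1)$.
Thus the image of $\Stab_W(n+1)$ in $Q^*$ is $Q^*\cap N_n^m$, where the exponent
denotes a direct power.
It follows that
\begin{equation}
\label{recursion N}
N_{n+1}=\pi(Q^*\cap N_n^m)
\end{equation}
and, since $|\overline K:\Stab_{\overline K}(n)|=|G_n|/|Q:N_n|$, that
\begin{equation}
\label{recursion G}
|G_{n+1}|=|G_1|\cdot|Q^*:Q^*\cap N_n^m|\cdot
\left(\frac{|G_n|}{|Q:N_n|}\right)^m.
\end{equation}

For large $n$, the group $N_n$ is nilpotent and topologically finitely generated.
Let $L_n$ be its Sylow pro-$p$ subgroup.
The torsion subgroup of $L_n$ is finite, so we can fix $n_0$ such that
$P=L_{n_0}$ is torsion-free.
Let $V$ be the Lie algebra of $P$.
Then $Q^*\cap P^m$ is open in a subalgebra $U$ of $V^m$, and
$\pi:Q^*\cap P^m\to P$ extends to a linear map $\pi:U\to V$.
For large $n$, the subgroup $L_n$ is a lattice by Lemma \ref{normal lattice}, and
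$Q^*\cap L_n^m=U\cap L_n^m$.
Taking Sylow subgroups in (\ref{recursion N}), we get
$L_{n+1}=\pi(U\cap L_n^m)$.
In particular $\pi(U)=V$, and Theorem \ref{lattices} applies.

Put $a_n=v_p(|G_n|)$ and $b_n=a_{n+1}-ma_n$.
By (\ref{recursion G}) and Theorem \ref{lattices}(ii), used for $Y=U$ and for
$Y=V^m$, the difference $b_{n+q}-b_n$ is eventually constant.
Hence the integers $a_n$ eventually satisfy the linear recurrence with
characteristic polynomial $(t-m)(t-1)(t^q-1)$.
Its rational solutions are precisely the sequences
$\alpha m^n+\beta n+\gamma(n)$ with $\alpha,\beta\in\Q$ and $\gamma:\Z\to\Q$ of
period $q$.
\end{proof}

\section{Self-replicating groups of positive dimension}

In this section we give a criterion for the hypothesis of Theorem \ref{count}.
We say that $G$ has \emph{open orbits on pairs} if the $\oG$-orbit of every pair
of distinct points of $X^\omega$ is open in $X^\omega\times X^\omega$.
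If $G$ is self-replicating, it suffices to check this for pairs with different
first letters, since $\oG|_v=\oG$ for all $v$.

The subgroup $\Pi$ in the next proof is modelled on the Pinsker factor of ergodic
theory.
The counting step is similar to those in \cite[Lemma 9.4]{AV} and
\cite[Lemma 5.1]{Far3}.

\begin{pro}
\label{pairs}
An irreducible self-replicating group $G$ of positive dimension has open orbits
on pairs.
\end{pro}

\begin{proof}
All stabilizers are taken in $W=\oG$, and $N,N'$ denote open normal subgroups of
$W$.
Let $\Pi$ be the intersection of all $N$ with $h(N)=0$.
The function $h$ reverses inclusions, and $h(N\cap N')\le h(N)+h(N')$.
By compactness, $h(N)=0$ if and only if $\Pi\le N$.
In particular $\Pi\ne1$, by (\ref{positive}).

We claim that $\Pi\le\Pi|_x$.
Let $N\ge\Pi|_x$, so that $\Pi\cap\Stab(1)\le D_1(N)$.
By compactness, there is $N'\ge\Pi$ with $N'\cap\Stab(1)\le D_1(N)$.
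Then $D_j(N')\cap\Stab(j+1)\le D_{j+1}(N)$ for all $j$, and consequently
$h(N)\le h(N')/m=0$.
Thus $\Pi\le N$, and the claim follows.

So the groups $\Pi|_{x^n}$ form an increasing chain, and the closure of their
union is a non-trivial invariant subgroup of $W$.
By irreducibility, there is $c$ such that $\Pi|_u$ is transitive on $X$ for all
$u\in X^c$.

Put $i=c+1$, fix $y\in X$, and for $j\ge1$ let
\[
E_j=\{g\in\Stab(j) : g|_v\in\Stab(i)
\text{ for all }v\in X^j\smallsetminus yX^{j-1}\}.
\]
This group is normalized by $\Stab(y)$.
By (\ref{lift}), the subgroup $N_j=(E_j|_w)\Stab(i)$ is normal in $W$ and is the
same for all $w\in yX^{j-1}$.
Taking sections at the first level, we obtain
\begin{align*}
|\Stab(j):E_j|&\le|\Stab(j-1):\Stab(j-1+i)|^{m-1},\\
|E_j:\Stab(j+i)|&\le|D_{j-1}(N_j):\Stab(j-1+i)|.
\end{align*}
The product of these two inequalities yields
\[
h(N_j)\le h_{j-1}(N_j)\le m\big(h_{j-1}(\Stab(i))-h_j(\Stab(i))\big).
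\]
The right-hand side tends to $0$, and there are only finitely many possibilities
for $N_j$.
Hence $h(N_j)=0$, that is, $\Pi\le N_j$, for all large $j$.

Put $n=j+c$.
We have shown that, for all large $n$ and every $v\in yX^{n-1}$, the stabilizer
of $v$ in $E_j$ is transitive on $vX$.
Also, $E_j$ fixes all words of length $n+1$ that do not begin with $y$.
Since $y$ is arbitrary, the stabilizer in $W$ of two words $u,v\in X^n$ with
different first letters is transitive on $uX\times vX$ for all large $n$.
By induction and compactness, it is transitive on $uX^\omega\times vX^\omega$.
\end{proof}

\begin{thm}
\label{structure}
Let $G$ be a finitely generated self-replicating group which is not virtually
nilpotent.
Suppose that $G$ has open orbits on pairs and that $|G:G^+|$ is finite.
Then $G$ has a non-trivial normal branching subgroup, and every proper quotient
of $G$ is virtually nilpotent.
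\end{thm}

We assume these hypotheses in the next three lemmas.

\begin{lem}
\label{key}
Let $N\le G$ have a normalizer of finite index in $G$, and suppose that $N$ does
not fix $\xi\in X^\omega$.
Then $G^+\le N|_{\xi_n}$ for all large $n$.
\end{lem}

\begin{proof}
Let $H$ be the normalizer, and take $\eta\ne\xi$ in the $N$-orbit of $\xi$.
The $\oG$-orbit of $(\eta,\xi)$ is open and splits into finitely many closed
$\overline H$-orbits, which are therefore open.
So the orbit of $\xi$ under the stabilizer of $\eta$ in $\overline H$ is open.
This stabilizer preserves the $\overline N$-orbit of $\eta$, which is thus a
neighbourhood of $\xi$.
Hence $N|_v$ is level-transitive for all long prefixes $v$ of $\xi$.

Choose such a prefix $v$ for which $J=H|_v$ has the smallest possible index in
$G$.
Since $J$ is level-transitive, the groups $J|_w$ with $w$ of a given length are
conjugate in $G$.
So $J|_w$ has the same index in $G$ as $J$, for every $w$.
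These two indices are
\[
|\Stab_G(w):\Stab_J(w)F(w)|\qquad\text{and}\qquad|\Stab_G(w):\Stab_J(w)|,
\]
respectively.
Thus $F(w)\le J$ for all $w$, and $G^+\le J$ normalizes $N|_v$.
Now apply Lemma \ref{transitive} to $M=N|_v$.
\end{proof}

\begin{lem}
\label{separate}
If $\eta\ne\xi$, then $F(\eta_n)$ does not fix $\xi$ for some $n$.
\end{lem}

\begin{proof}
The set of points fixed by all the $F(\eta_n)$ is invariant under the stabilizer
of $\eta$ in $\oG$.
If it contains $\xi$, then it contains a cylinder $vX^\omega$, and so
$F(\eta_n)\le F(v)$ for all $n$.
Let $w$ be any word and $n=|vw|$.
Then $F(\eta_n)\le F(v)\le F(vw)$.
The two outer groups belong to one finite conjugacy class of subgroups, so they
are equal.
Hence $F(w)=F(vw)|_v=F(v)|_v=1$.
It follows that $G^+=1$ and $G$ is finite, a contradiction.
\end{proof}

\begin{lem}
\label{rist}
Let $R=\rist_G(x)$.
There is $\ell\ge1$ such that $R\le G^+\le R|_{x^n}$ for all $n\ge\ell$.
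\end{lem}

\begin{proof}
Clearly $R\le F(y)\le G^+$ for any letter $y\ne x$.
Put $\xi=xxx\ldots$
By Lemma \ref{separate} and compactness, there is $r\ge1$ such that none of
$F(u_1),\ldots,F(u_c)$ fixes $\xi$, where $u_1,\ldots,u_c$ are the words of
length $r$ not beginning with $x$.
Let $F_i=F(u_i)\cap\Stab_G(r)$.
By Lemma \ref{key} applied to the $F(u_i)$, there is $n$ such that all the groups
$F_i|_{x^n}$ have finite index in $G$.
Let $H$ be their intersection.
Since the $F_i$ are normal in $\Stab_G(r)$, we have
\[
[F_1,\ldots,F_c]\le F_1\cap\cdots\cap F_c\le R.
\]
So $R|_{x^n}\ge\gamma_c(H)\ne1$.
Thus $R|_x$ is a non-trivial normal subgroup of $G$.
Its fixed points form a proper closed $G$-invariant subset of $X^\omega$, which
must be empty.
Hence $R$ does not fix $\xi$.
As $R$ is normal in $\Stab_G(x)$, Lemma \ref{key} gives the result.
\end{proof}

The length of the commutator in this proof depends on $r$.
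To obtain a branching subgroup, we have to reach every level of the tree with
commutators of one fixed length.

\begin{proof}[Proof of Theorem \ref{structure}]
With $R$ and $\ell$ as in Lemma \ref{rist}, put
\[
J=[R|_x,R|_{x^2},\ldots,R|_{x^\ell}].
\]
Then $J|_{x^\ell}\ge\gamma_\ell(G^+)\ne1$, so $J\ne1$.
We claim that $x^n*J\le G$ for all $n\ge\ell$.

Let $A_j=x^jX^\omega\smallsetminus x^{j+1}X^\omega$.
For $1\le i\le\ell$, let $B_i$ consist of the elements of $\Stab_G(x^n)$ that act
trivially on every $A_j$ with $0\le j<n$ and $j\equiv n-i\pmod\ell$.
The $B_i$ are normal in $\Stab_G(x^n)$, and their intersection is $\rist_G(x^n)$.
So $[B_1,\ldots,B_\ell]\le\rist_G(x^n)$, and the claim will follow if
$R|_{x^i}\le B_i|_{x^n}$ for every $i$.

Let $a\in R|_{x^i}$, and write $n-i=s\ell+t$ with $0\le t<\ell$.
Choose $a_0\in R$ fixing $x^i$ and with section $a$ there.
Since $R\le R|_{x^\ell}$, we can successively choose $a_1,\ldots,a_s\in R$ such
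that $a_k$ fixes $x^\ell$ and has section $a_{k-1}$ there.
Finally, take $g\in G$ fixing $x^t$ and with section $a_s$ there.
The sections of $g$ at $x^t,x^{t+\ell},\ldots,x^{n-i}$ all lie in $R$.
Hence $g\in B_i$, and $g|_{x^n}=a$.
This proves the claim.

By (\ref{lift}) we get $v*J\le G$ whenever $|v|\ge\ell$, and then for every $v$
by taking sections.
Therefore
\[
K=\{g\in G : v*g\in G\text{ for all }v\in\T\}
\]
is a non-trivial subgroup.
It is clearly branching, and it is normal by (\ref{lift}).

Now let $1\ne N\trianglelefteq G$.
We finish with a standard argument on subdirect products.
By Lemma \ref{key}, there is $n$ such that $N|_v$ has finite index in $G$ for
all $v\in X^n$.
Put $H=\Stab_G(n)$, $M=N\cap H$ and $F_v=F(v)\cap H$.
Then $M|_v$ has finite index in $G$, and so $MF_v$ has finite index in $H$.
Let $H_0$ be the intersection of the $MF_v$ over $v\in X^n$.
The $F_v$ are normal in $H$ and intersect trivially, so their iterated commutator
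is trivial.
Hence $\gamma_{m^n}(H_0)\le M$, and $G/N$ is virtually nilpotent.
\end{proof}

\section{Contracting groups}

Contraction enters our arguments only through the following lemma.

\begin{lem}
\label{contracting}
Let $G$ be a finitely generated, contracting, irreducible self-replicating group
which is not virtually nilpotent.
Then $|G:G^+|$ is finite.
\end{lem}

\begin{proof}
Suppose that $G^+=1$.
Then every non-trivial element has a nowhere dense set of fixed points, and by
Baire's theorem $G$ has a free orbit in $X^\omega$.
The orbits of a finitely generated contracting group have polynomial growth
\cite[Section 2.13]{Nek}.
So $G$ is virtually nilpotent by Gromov's theorem \cite{Gro}, a contradiction.

Thus $G^+\ne1$.
By (\ref{plus}), the groups $G^+|_{x^n}$ form an increasing chain, whose union
$N$ is a non-trivial invariant subgroup of $G$.
By irreducibility, applied to $\overline N$, the group $N$ is transitive on $X$,
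and hence on every level.

Take a finite symmetric generating set of $G$ that contains the finite set in the
definition of contraction.
At a deep enough vertex $v$, and at all vertices of the same level, the section
of a product of at most two generators is a generator.
So the length of $g|_v$ is at most $(|g|+1)/2$ for every $g\in G$.
Since $G=\Stab_G(v)N$ and $N|_v=N$, the section map at $v$ induces a surjective
endomorphism $\theta$ of $G/N$.
Every element of $G$ can be brought into $\Stab_G(v)$ by multiplying it by one of
finitely many elements of $N$.
Hence $|\theta(a)|\le|a|/2+C$ for all $a\in G/N$ and some constant $C$.

For each $a$, it follows that $|\theta^k(a)|\le2C+1$ for all large $k$.
Applying this to the generators, we find $k<k'$ with $\theta^k=\theta^{k'}$.
By surjectivity, $\theta^{k'-k}$ is the identity.
So every element of $G/N$ has length at most $2C+1$, and $G/N$ is finite.

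Therefore $N$ is finitely generated, and $N=G^+|_{x^n}$ for some $n$.
The stabilizer of $x^n$ in $G^+$ contains the kernel $F(x^n)$ of the section map
$\Stab_G(x^n)\to G$, and its image $N$ has finite index.
Thus $G^+$ has finite index in $G$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Clearly (c) implies (b).
If a branching subgroup contains an element of
$\Stab_G(j)\smallsetminus\Stab_G(j+1)$, then
$|\Stab_G(n+j):\Stab_G(n+j+1)|\ge2^{m^n}$ for all $n$.
So (c) implies (a).

Assume (a) or (b).
Then $G$ is not virtually nilpotent; in case (b), this is because weakly branch
groups satisfy no law \cite{Abe}.
Since $G$ is irreducible, $|G:G^+|$ is finite by Lemma \ref{contracting}.
We show that $G$ has open orbits on pairs.
In case (a) this is Proposition \ref{pairs}.

In case (b), let $K_n=\rist_{\oG}(x^n)|_{x^n}$.
These are non-trivial closed normal subgroups of $\oG$, and
$K_n\le K_{i+1}\le K_1|_{x^i}$ for $0\le i<n$.
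Fix $n$ as in Lemma \ref{transitive}.
For some $a$, the normal subgroup $K_n|_{x^a}$ acts non-trivially on $X$, and so
transitively.
Then $K_1|_{x^{a+i}}$ is transitive on $X$ for $0\le i<n$, which implies that
$K_1|_{x^a}$ is transitive on $X^n$.
By Lemma \ref{transitive}, the group $K_1|_w$ is open in $\oG$ for all
$w\in X^{a+n}$.
Hence all orbits of $K_1$ on $X^\omega$ are open.
Since $y*K_1\le\oG$ for every $y\in X$, the orbit of any pair with different
first letters is open.

Now Theorem \ref{structure} gives (c) and the assertion on proper quotients.
The last assertion follows, because finitely generated periodic virtually
nilpotent groups are finite.
\end{proof}

\section{Groups of small activity and iterated monodromy groups}

The groups of kinds (i), (iii) and (iv) need not be primitive on $X$, so we have
to study their invariant subgroups directly.
Let $G$ be finitely generated and self-replicating, let $W$ be either $G$ or
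$\oG$, and let $N$ be a non-trivial invariant subgroup of $W$.
We put $P=GN/N$.
The $N$-orbit $B_n$ of $x^n$ is a block of size $e^n$, where $e\ge2$.
Its setwise stabilizer in $W$ is $\Stab_W(x^n)N$.
Hence, if $G(B_n)$ is its setwise stabilizer in $G$, we have a homomorphism
\[
\theta_n:G(B_n)\longrightarrow W/N,
\qquad
gk\longmapsto g|_{x^n}N\quad(g\in\Stab_W(x^n),\ k\in N).
\]
Its image contains $P$, because $G|_{x^n}=G$.

\begin{lem}
\label{crystal}
Suppose that $P$ is infinite and virtually abelian.
Let $T$ be its largest finite normal subgroup, and let $\rho:G\to P/T$ be the
natural map.
Then $\rho(g)\mapsto\rho(g|_x)$ is an isomorphism from $\rho(\Stab_G(x))$ onto
$\rho(G)$.
In particular, $\ker\rho$ is an invariant subgroup of $G$.
\end{lem}

\begin{proof}
The image $P_1$ of $\Stab_G(x)$ has finite index in $P$, and the section map
induces an epimorphism $P_1\to P$.
Its kernel is finite, as the Hirsch lengths agree.
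So the preimage of $T$ is the largest finite normal subgroup of $P_1$.
This subgroup is $P_1\cap T$, since by Dicman's lemma a finite subgroup with
finitely many conjugates has finite normal closure.
\end{proof}

We first deal with automata.
The next definition allows for a change of coordinates at each level.

\begin{dfn}
Let $G$ be self-replicating, with a finite symmetric generating set $S$.
We say that $G$ has \emph{small activity} if there are continuous maps
$\kappa_n:X^n\times\oG\to\oG$, taking $X^n\times G$ into $G$, such that:
\begin{enumerate}
\item[(1)] $\kappa_n(u,gh)=\kappa_n(u,g)\kappa_n(u^g,h)$.
\item[(2)] $\kappa_n(x^n,g)=g|_{x^n}$ whenever $g$ fixes $x^n$.
\item[(3)] $C_n=1+\sum_{u\in X^n,\,s\in S}|\kappa_n(u,s)|$ grows at most
polynomially.
\end{enumerate}
\end{dfn}

A group of kind (iii) has small activity, with $\kappa_n(u,g)=g|_u$.
The following lemma uses the averaging argument of Coulhon and Saloff-Coste
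\cite{CS}.

\begin{lem}
\label{folner}
Let $\Sigma$ be a finite subset of a group, and let $\mu$ be a function from that
group to the non-negative integers, with finite sum $f$.
Suppose that the left translates of $\mu$ satisfy $\|\sigma\mu-\mu\|_1\le C$ for
all $\sigma\in\Sigma$, where $C\ge1$ and $f\ge5C^2$.
Then $\langle\Sigma\rangle$ is virtually cyclic.
\end{lem}

\begin{proof}
Put $r=\lfloor f/C\rfloor$.
If $t\in\langle\Sigma\rangle$ has length at most $r$, then
$\|t\mu-\mu\|_1\le f$, and so
\[
\sum_a\mu(t^{-1}a)\mu(a)\ge\sum_a\min\{\mu(t^{-1}a),\mu(a)\}\ge f/2.
\]
The sum of the left-hand side over all $t$ is at most $f^2$.
Thus the ball of radius $r$ has at most $2f\le r(r+1)/2$ elements.
So for some $i\ge1$ there are at most $i$ elements of length $i$.
A finitely generated group with this property is virtually cyclic \cite{Jus,WD}.
\end{proof}

\begin{pro}
\label{activity}
Let $G$ have small activity and not be virtually cyclic.
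Then $G$ is irreducible, and $|G:G^+|$ is finite.
\end{pro}

\begin{proof}
We claim that, with the notation introduced above, $P$ is always finite.

Let $W$ act on $X^n\times W/N$ by $(u,a)^g=(u^g,a\kappa_n(u,g))$.
This action commutes with left multiplication on the second factor.
The $N$-orbit $O$ of $(x^n,1)$ is the graph of a function $B_n\to W/N$, since
$N|_{x^n}=N$.
Each translate $O^g$ is again an $N$-orbit, and $O^g=\theta_n(g)O$ for
$g\in G(B_n)$.
For a translate $O'$, let $\mu_{O'}(a)$ be the number of its points with second
coordinate $a$.
If $O'$ lies over the block $B'$ and $s\in S$, then
\[
\|\mu_{(O')^s}-\mu_{O'}\|_1\le2\,\#\{u\in B' : \kappa_n(u,s)\ne1\}.
\]
A spanning tree of the Schreier graph of $G$ on the translates of $B_n$ gives
finitely many generators $g$ of $G(B_n)$, each represented by a closed path that
uses no edge more than twice.
Adding the last inequality along such a path, we get
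$\|\theta_n(g)\mu_O-\mu_O\|_1\le4C_n$.
The sum of $\mu_O$ is $e^n$.
By Lemma \ref{folner}, the image of $\theta_n$ is virtually cyclic for large $n$,
and hence so is $P$.

Suppose that $P$ is infinite, and let $\rho$ be as in Lemma \ref{crystal}.
Then $\rho(G)$ is infinite cyclic or infinite dihedral.
Let $\tau(g)$ be the translation length of $\rho(g)$ in the standard action on
the line.
It is invariant under conjugation, and $\tau(g)\le c|g|$ for a constant $c$.
If the orbits of $\ker\rho$ on $X$ have size $d$, then $\rho(\Stab_G(x))$ has
index $m/d$ in $\rho(G)$.
So the isomorphism of Lemma \ref{crystal} multiplies translation lengths by
$d/m$.

Fix $g\in G$ with $\tau(g)>0$, and take $k\ge1$ with $g^k\in\Stab_G(n)$.
By (1) and (2), each $\kappa_n(u,g^k)$ is conjugate in $G$ to the section at
$x^n$ of a conjugate of $g^k$.
Consequently
\[
d^nk\,\tau(g)=\sum_{u\in X^n}\tau(\kappa_n(u,g^k))\le c\,k\,|g|\,C_n.
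\]
By (3), this forces $d=1$.
Since $\ker\rho$ is invariant, it is trivial, and $G$ is virtually cyclic.
This contradiction proves the claim.

Taking $W=\oG$, we see that a non-trivial closed invariant subgroup is open.
The number $(m/e)^n$ of its orbits on $X^n$ is then bounded, so $e=m$.
Thus $G$ is irreducible.

If $G^+=1$, then the action $(u,a)^g=(u^g,a\kappa_n(u,g))$ of $G$ on
$X^n\times G$ is free and transitive.
The subset $X^n\times\{1\}$ then corresponds to a set $A\subseteq G$ of size
$m^n$ with $|As\,\triangle\,A|\le2C_n$ for all $s\in S$.
This contradicts Lemma \ref{folner}, applied to the characteristic function of
$A^{-1}$.
Hence $N=\bigcup_nG^+|_{x^n}$ is a non-trivial invariant subgroup of $G$, and it
has finite index by the claim.
As in the last paragraph of the proof of Lemma \ref{contracting}, it follows that
$|G:G^+|$ is finite.
\end{proof}

A group generated by a bounded automaton need not be self-replicating, or even
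level-transitive.
The next result removes this difficulty.

\begin{pro}
\label{bounded}
Let $G$ be generated by a bounded automaton, and have positive dimension.
Then $G$ is conjugate in $\Aut\T$ to a self-similar group $\widetilde G$ with the
following property.
There exist $k\ge0$ and a finitely generated self-replicating subgroup
$\widetilde H\le\widetilde G$ of small activity which contains $g|_u$ for all
$g\in\widetilde G$ and $u\in X^k$.
\end{pro}

\begin{proof}
At each level, the vertices where some element of $G$ has a non-trivial section
lie in a bounded number of orbits.
If there are $t_n$ such vertices in $X^n$, then
$|\Stab_G(n):\Stab_G(n+1)|\le(m!)^{t_n}$.
By (\ref{positive}), there is $\varepsilon>0$ such that every level $X^n$
contains an orbit of size at least $\varepsilon m^n$.
By K\"onig's lemma, we can choose such orbits $O_n$ with
$O_{n+1}\subseteq O_nX$.
The ratio $|O_{n+1}|/|O_n|$ is an integer not exceeding $m$, so it equals $m$ for
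all large $n$.
Hence $G|_v$ is level-transitive for some $v$, and then so is $G$.

All elements of $G$ have finitely many distinct sections, and a bounded number of
non-trivial sections at each level.
Let $J\le G$ be level-transitive, with a finite symmetric generating set $S$.
Consider the graph on $X^n$ with an edge from $u$ to $u^s$, labelled $s|_u$, for
each $s\in S$.
Then $J|_{x^n}$ consists of the products of the labels along the closed paths at
$x^n$.
This remains true after contracting all edges labelled $1$.
The resulting connected graph $\Delta_n$ has a bounded number of edges, with
labels in a fixed finite set.
So there are only finitely many possibilities for $\Delta_n$ as a pointed
labelled graph.

Take first $J=G$.
We deduce that the chain $G\ge G|_x\ge G|_{x^2}\ge\cdots$ stabilizes, say at
$H=G|_{x^k}$.
This group is finitely generated and level-transitive, and $H|_x=H$.

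Now take $J=H$.
Choose a spanning tree of $\Delta_n$, and let $r_u$ be the product of the labels
along the path in this tree from the image of $x^n$ to that of $u$.
Put $\kappa_n(u,h)=r_u\,h|_u\,r_{u^h}^{-1}$ for $h\in\overline H$.
For $h\in H$ this is the label of a closed path, so it lies in $H|_{x^n}=H$.
Conditions (1) and (2) hold.
Also, $\kappa_n(u,s)$ is trivial if $s|_u=1$, and it always belongs to a finite
set independent of $n$.
Thus the sums in (3) are bounded.

It remains to make $H$ self-similar.
For $y\in X$, choose $t_y\in H$ taking $x$ to $y$, with $t_x=1$, and put
$c_y=t_y|_x\in G$.
Define $\sigma\in\Aut\T$, acting trivially on $X$, by $\sigma|_y=c_y^{-1}\sigma$.
Then
\[
(g^\sigma)|_y=(c_y\,g|_y\,c_{y^g}^{-1})^\sigma
=\big((t_y\,g\,t_{y^g}^{-1})|_x\big)^\sigma
\qquad(g\in G).
\]
Hence $\widetilde G=G^\sigma$ and $\widetilde H=H^\sigma$ are self-similar.
As $\sigma$ fixes each $x^n$ and has section $\sigma$ there, the group
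$\widetilde H$ is self-replicating and equals $\widetilde G|_{x^k}$.
For the same reason, the maps $\kappa_n$ transported by $\sigma$ show that it has
small activity.
Finally, let $g\in\widetilde G$ and $u\in X^k$.
By (\ref{lift}) there are $h,h'\in\widetilde H$ taking $x^k$ to $u$ and to $u^g$,
with trivial sections at $x^k$.
Then $g|_u=(hgh'^{-1})|_{x^k}\in\widetilde H$.
\end{proof}

We now turn to a rational function $f$ of degree $m$ whose post-critical set
$P_f$ is finite.
Its iterated monodromy group $G$ is the image of
$\pi_1(\Sph\smallsetminus P_f)$ acting on the tree of iterated preimages of the
base point.
In the standard coordinates, $G$ is self-similar, and the section map
$\Stab_G(x^n)\to G$ is induced, up to a change of base point, by the inclusion of
$\Sph\smallsetminus f^{-n}(P_f)$ in $\Sph\smallsetminus P_f$.
Thus $G$ is finitely generated and self-replicating.
It is also contracting; see Chapter 5 and Theorem 6.4.4 of \cite{Nek}.

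Given $o:\Sph\to\{1,2,\ldots,\infty\}$, equal to $1$ at all but finitely many
points, put $\chi(o)=2-\sum_z(1-1/o(z))$.
Recall that the fundamental group of the corresponding orbifold is finite if
$\chi(o)>0$ and virtually abelian if $\chi(o)=0$, and that otherwise
$\chi(o)\le-1/42$.
For two such functions $o,o'$ and a branched covering $u:\Sph\to\Sph$, the
Riemann--Hurwitz formula gives
\begin{equation}
\label{RH}
(\deg u)\chi(o')-\chi(o)
=\sum_z\left(\frac{\deg_zu}{o'(u(z))}-\frac1{o(z)}\right).
\end{equation}
Our use of this formula follows the pattern of \cite{DH,Pak}.

\begin{pro}
\label{rational}
If the iterated monodromy group $G$ of $f$ is not virtually abelian, then it is
irreducible.
\end{pro}

\begin{proof}
Let $N$ be a non-trivial closed invariant subgroup of $W=\oG$.
As in Proposition \ref{activity}, it suffices to prove that $P$ is finite.
Let $g_z\in G$ be the element given by a small loop around $z$, which is defined
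up to conjugacy, and let $o(z)$ be its order in $P$.

The block $B_n$ corresponds to a factorization $f^n=w\circ u$ into branched
coverings of spheres, with $\deg u=e^n$.
We can view $\theta_n$ as a homomorphism defined on
$\pi_1(\Sph\smallsetminus w^{-1}(P_f))$.
Let $o'(y)$ be the order of the image of a small loop around $y$.
On $\Stab_G(x^n)$ the map $\theta_n$ is the section map, and $u$ sends a small
loop around $z$ to the $(\deg_zu)$th power of a small loop around $u(z)$.
Hence $o'(u(z))\le o(z)\deg_zu$, and (\ref{RH}) yields
$\chi(o)\le e^n\chi(o')$.
For large $n$ this forces $\chi(o')\ge0$.
Then the image of $\theta_n$ is virtually abelian, and so is $P$.

Suppose that $P$ is infinite.
Take $\rho$ as in Lemma \ref{crystal}, and let $\tilde o(z)$ be the order of
$\rho(g_z)$.
A small loop around $z$ in $\Sph\smallsetminus f^{-1}(P_f)$ gives an element of
$\Stab_G(x)$ which is conjugate to the $(\deg_zf)$th power of $g_{f(z)}$, and
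whose section at $x$ is conjugate to $g_z$.
By Lemma \ref{crystal}, their images under $\rho$ have the same order.
Thus $\tilde o(f(z))\le\tilde o(z)\deg_zf$, and (\ref{RH}) applied to $f$ gives
$(m-1)\chi(\tilde o)\ge0$.
Since $\rho(G)$ is infinite, $\chi(\tilde o)=0$, and all terms of the sum in
(\ref{RH}) vanish.
So $\tilde o(f(z))=\tilde o(z)\deg_zf$ for every $z$.

If $\tilde o(y)$ is finite, it follows that all local degrees of all iterates of
$f$ over $y$ divide $\tilde o(y)$.
This means that $g_y^{\tilde o(y)}=1$ in $G$.
Hence $G$ is a quotient of the orbifold group of $\tilde o$, which is virtually
abelian.
This is a contradiction.
\end{proof}

We can now prove the two remaining results of the introduction.

\begin{proof}[Proof of Theorem A]
By Theorem \ref{count}, it suffices to find a normal branching subgroup with
virtually nilpotent quotient.
Recall that a finitely generated group of positive dimension is not virtually
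nilpotent.

In case (ii), the group $G$ is irreducible because it is primitive on $X$, and in
case (iv) it is irreducible by Proposition \ref{rational}.
In both cases $|G:G^+|$ is finite, by Lemma \ref{contracting}.
If $G$ has small activity, and in particular in case (iii), the same two facts
hold by Proposition \ref{activity}.
In all these situations, Proposition \ref{pairs} and Theorem \ref{structure}
provide the required subgroup.

In case (i), we may replace $G$ with the conjugate $\widetilde G$ of
Proposition \ref{bounded}.
Since $|\widetilde G_{n+k}|\le|\widetilde G_k|\,|\widetilde H_n|^{m^k}$, the group
$\widetilde H$ has positive dimension.
By the previous paragraph, it has a normal branching subgroup $K$ with
$\widetilde H/K$ virtually nilpotent.
Then $\prod_{u\in X^k}u*K$ is a normal branching subgroup of $\widetilde G$.
The corresponding quotient embeds in $(\widetilde H/K)\wr\Sym(X^k)$, and so it is
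virtually nilpotent.
\end{proof}

\begin{proof}[Proof of Theorem B]
There is nothing to prove if the dimension is zero.
Otherwise, since only primes dividing $|A|$ can divide $|G_n|$, Theorem A and
(\ref{dim}) give
\[
\dim_{\Gamma_A}\oG=(m-1)\sum_{p\text{ divides }|A|}\alpha_p\,\frac{\log p}{\log|A|}.
\]
If $A$ is a $p$-group, this number is rational.
\end{proof}

\end{document}
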